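\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\po}{\overline p}
\newcommand{\pu}{\underline p}
\newcommand{\LL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}

\title{The autoregressive sieve bootstrap with orders\\ nearly as large as the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For smooth functions of generalized means, the autoregressive (AR) sieve bootstrap is known to imitate a companion autoregression with i.i.d.\ innovations, provided the fitted order grows more slowly than $n^{1/4}$. We show that this remains true simultaneously for all diverging orders up to $n/(\log n)^{60}$, and that it can fail for orders proportional to $n$. The admissible range of orders is thereby determined up to a logarithmic factor, and within it the order may be chosen from the data by any rule. The result holds for absolutely summable linear filters of geometrically weakly dependent processes, in particular for linear processes, whenever the spectral density is positive and a minimal moment condition is met. Our main theorem also contains that of Kreiss, Paparoditis and Politis (2011), with weaker conditions on moments, autocovariances and estimation error.
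\end{abstract}

\section{Introduction}

The AR-sieve bootstrap fits an autoregression of order $p$ to observations $X_1,\dots,X_n$ from a stationary process $\mathbf X=(X_t:t\in\Z)$, and drives the fitted model with resampled residuals. Two questions govern its use: which distribution does it approximate, and for which orders $p$?

The early theory, due to Kreiss (1992) and B\"uhlmann (1997), concerns autoregressions of infinite order with i.i.d.\ errors; see also Bickel and B\"uhlmann (1999). Kreiss, Paparoditis and Politis (2011), henceforth KPP, answered the first question for general stationary processes. If the autocovariances $\gamma(j)$ are summable and the spectral density $f_X$ is positive, then
\begin{equation}\label{wold}
X_t=\sum_{j=1}^\infty a_jX_{t-j}+\ve_t
\end{equation}
with uncorrelated errors $\ve_t$. Replacing these errors by i.i.d.\ variables with the same marginal law gives the \emph{companion process} $\widetilde{\mathbf X}$. Theorem 3.1 of KPP states that, for smooth functions of generalized means, the bootstrap approximates the distribution of the statistic under $\widetilde{\mathbf X}$. Its hypotheses include $\sum_j|j\gamma(j)|<\infty$ and
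\begin{equation}\label{old}
p=o\bigl((n/\log n)^{1/4}\bigr),\qquad
p^2\sum_{j=1}^p|\widehat a_j(p)-a_j(p)|=O_P(1),
\end{equation}
where $\widehat a_j(p)$ and $a_j(p)$ are the empirical and theoretical Yule--Walker coefficients. The sum in \eqref{old} typically has size $p/\sqrt n$, in which case the second condition restricts $p$ to $O(n^{1/6})$.

The method has since been extended to vector processes by Meyer and Kreiss (2015), to random fields by Meyer, Jentsch and Kreiss (2017), to functional data by Paparoditis (2018) and to factor models by Bi et al.\ (2021). Fragkeskou and Paparoditis (2018) enlarge the class of admissible statistics by modifying the algorithm. These developments work with slowly growing orders; for instance, Meyer and Kreiss (2015) and Bi et al.\ (2021) retain the second condition in \eqref{old}. For the autoregressive fit itself, Berk (1974) requires $p^3/n\to0$ and Hannan and Kavalieris (1986) reach $p=o((n/\log n)^{1/2})$; nonlinear series are treated by Wang and Politis (2021). We know of no validity result for the AR-sieve bootstrap with orders beyond $\sqrt n$.

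The value $\sqrt n$ is a natural limit for the existing arguments. They control the fitted filter in the $\ell^1$ norm, and $p$ errors of size $n^{-1/2}$ are not small in that norm once $p\ge\sqrt n$. The purpose of this paper is to show that the bootstrap itself has no such limit. It imitates the companion process uniformly over all diverging orders up to $n/(\log n)^{60}$, whereas $p=o(n)$ is necessary.

Two estimates make this possible. The first shows that the law of a normalized sum of nonlinear functions of a linear process is stable under perturbations of the \emph{transfer function} in the supremum norm. The second controls the higher empirical moments of the residuals of a very long autoregression. It uses an expansion of the Yule--Walker solution with about $\log n$ terms and a count of the resulting cumulants.

Section~\ref{sec2} describes the procedure and states these two estimates. Section~\ref{sec3} contains the main theorem, examples and the counterexample for proportional orders, and Section~\ref{sec4} concludes. All proofs are in the Appendix.

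\section{The AR-sieve bootstrap and long autoregressive fits}\label{sec2}

Let $\widehat\gamma(j)=n^{-1}\sum_{t=1}^{n-|j|}(X_t-\overline X_n)(X_{t+|j|}-\overline X_n)$. We study the standard procedure, without modification.
\begin{description}
\item[Step 1:] For an order $p<n$, solve the Yule--Walker equations based on $\widehat\gamma$ to obtain $\widehat a_1(p),\dots,\widehat a_p(p)$.
\item[Step 2:] Center the residuals $X_t-\sum_{j\le p}\widehat a_j(p)X_{t-j}$, $p<t\le n$, and call their empirical law $\widehat F_p$. Let $\mathbf X^*$ be the stationary causal solution of $X_t^*=\sum_{j\le p}\widehat a_j(p)X^*_{t-j}+e_t^*$, where the $e_t^*$ are i.i.d.\ with law $\widehat F_p$.
\item[Step 3:] Recompute the statistic from $X_1^*,\dots,X_n^*$.
\end{description}
The symbols $\LL^*$, $E^*$ and $\Pr^*$ refer to the conditional law given the data.

Throughout, $h\ge1$ is an integer and $q=2(h+1)$. We write $d_K$ for the Kolmogorov distance and $d_r$ for the Mallows distance of order $r$. For sequences on $\Z$, $\|\cdot\|_r$ is the $\ell^r$ norm, $*$ is convolution, and
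\[
\|c\|_*=\sup_\lambda\Bigl|\sum_jc_je^{\ii j\lambda}\Bigr|.
\]
Thus $\|c\|_2\le\|c\|_*\le\|c\|_1$, $\|c*v\|_2\le\|c\|_*\|v\|_2$ and $\|c*v\|_*\le\|c\|_*\|v\|_*$. We regard
\[
A=(1,-a_1,-a_2,\dots),\qquad A_p=(1,-a_1(p),\dots,-a_p(p))
\]
and the empirical version $\widehat A_p$ as sequences starting at index $0$. Vectors in $\R^p$ are sequences supported on $\{1,\dots,p\}$, and $\Gamma_p=(\gamma(i-j))_{i,j=1}^p$. Our basic assumption is the following.

\medskip\noindent
(B1) $\mathbf X$ is strictly stationary with mean zero, $E|X_0|^q<\infty$, $\sum_j|\gamma(j)|<\infty$ and $f_X>0$ everywhere. The empirical law $F_n$ of $\ve_1,\dots,\ve_n$ satisfies $d_q(F_n,F)=o_P(1)$, where $F$ is the law of $\ve_0$.
\medskip

The last requirement holds automatically if $\mathbf X$ is ergodic. The first lemma collects classical facts.

\begin{lemma}\label{classical}
Assume $\sum_j|\gamma(j)|<\infty$ and $f_X>0$.

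\textup{(i)} $A$ is absolutely summable, its power series has no zero in the closed unit disk, and its convolution inverse $\alpha=(\alpha_j)_{j\ge0}$ is absolutely summable. Moreover, $\|A_p-A\|_1\to0$.

\textup{(ii)} The eigenvalues of $\Gamma_p$ lie in $[2\pi\min f_X,2\pi\max f_X]$. There is a constant $C$ such that, for $p<n$ and $v\in\R^p$,
\[
\|\Gamma_p^{-1}v\|_1\le C\|v\|_1,\qquad \|\Gamma_p^{-1}v\|_*\le C(\log n)^2\|v\|_*.
\]
\end{lemma}

The companion process is $\widetilde X_t=\sum_j\alpha_j\widetilde\ve_{t-j}$, where the $\widetilde\ve_t$ are i.i.d.\ with law $F$.

Assumption (B1) gives no rate for the sample autocovariances. KPP obtain the control they need by assuming \eqref{old}. For large orders we use instead either of two conditions on the process. For a stationary process $Z$ put
\[
\Delta_r(Z)=\sum_{t_2,\dots,t_r\in\Z}|\cum(Z_0,Z_{t_2},\dots,Z_{t_r})|.
\]

\noindent
(W) $X_t=\sum_{j\in\Z}b_jY_{t-j}$, where $\|b\|_1<\infty$ and $(Y_t)$ is strictly stationary with mean zero and $E|Y_0|^q<\infty$. There are $C_0\ge1$ and $\rho\in(0,1)$ such that
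\begin{equation}\label{weak}
\Bigl|\operatorname{Cov}\Bigl(\prod_{i\le l}\phi_i(Y_{t_i}),\prod_{i>l}\phi_i(Y_{t_i})\Bigr)\Bigr|\le C_0^r\rho^{\,t_{l+1}-t_l}
\end{equation}
for all $1\le l<r$, all $t_1\le\dots\le t_r$ and all $1$-Lipschitz functions $\phi_1,\dots,\phi_r:\R\to[-1,1]$.

\medskip\noindent
(C) $X_0$ has moments of all orders, and $\Delta_r(\mathbf X)<\infty$ for every $r\ge2$.

\begin{remark}\label{remW}
Condition (C) is the mixing condition of Brillinger (1981). Inequality \eqref{weak} is a weak dependence condition in the sense of Doukhan and Louhichi (1999). It holds for i.i.d.\ sequences, for geometrically strongly mixing sequences, and under the geometric moment contraction used by Shao and Wu (2007). Since $b$ need only be summable, (W) covers all linear processes with $q$ moments, whether or not they are causal or invertible. No rate of decay is imposed on $\gamma$.

Under (W), all of (B1) except $f_X>0$ is automatic. Summability of $\gamma$ is shown in the proof of Lemma~\ref{trunc}. Ergodicity holds because the products in \eqref{weak} span a dense subspace of $L^2$.
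\end{remark}

The next lemma is the main technical result.

\begin{lemma}\label{fit}
Assume \textup{(B1)}. Let either \textup{(W)} hold and $\po=\lfloor n/(\log n)^{60}\rfloor$, or \textup{(C)} hold and $\po=\lfloor n^{1-\epsilon}\rfloor$ for some $\epsilon\in(0,1)$. Then
\begin{align}
\max_{p\le\po}\|\widehat A_p-A_p\|_*&=o_P(1),\label{fit1}\\
\max_{p\le\po}\frac1n\sum_{t=p+1}^n\Bigl|\sum_{j=1}^p\bigl(\widehat a_j(p)-a_j(p)\bigr)X_{t-j}\Bigr|^q&=o_P(1).\label{fit2}
\end{align}
\end{lemma}

To use \eqref{fit1}, we must compare two linear processes whose coefficients may be far apart in $\ell^1$. We do so for the following functions.

\medskip\noindent
(B2) $g:\R^m\to\R^d$ is differentiable, and
$|\nabla g(x)-\nabla g(y)|\le C(1+|x|+|y|)^{h-1}|x-y|$ for all $x,y$.

\begin{lemma}\label{compare}
Assume \textup{(B2)} with $d=1$. Let $c,\alpha\in\ell^1$, let $(e_s,\widetilde e_s)$, $s\in\Z$, be i.i.d.\ centered pairs in $L^q$, and suppose that
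\[
\delta:=\|c-\alpha\|_*+\|e_0-\widetilde e_0\|_{L^q}\le1.
\]
Put $U_t=((c*e)_{t+i})_{i=0}^{m-1}$ and $\widetilde U_t=((\alpha*\widetilde e)_{t+i})_{i=0}^{m-1}$. Then, for every $N\ge1$,
\[
|Eg(U_0)-Eg(\widetilde U_0)|\le C\delta,\qquad
\Var\Bigl(N^{-1/2}\sum_{t=1}^N\{g(U_t)-g(\widetilde U_t)\}\Bigr)\le C\delta^2.
\]
The constant depends only on $g$, $m$, $h$, $\|\alpha\|_1$ and $\|\widetilde e_0\|_{L^q}$. In particular, it does not depend on $\|c\|_1$.
\end{lemma}

\section{Validity of the AR-sieve bootstrap for large orders}\label{sec3}

\subsection{Functions of generalized means}

Following K\"unsch (1989), B\"uhlmann (1997) and KPP, we consider
\[
T_n=f(G_n),\qquad G_n=\frac1{n-m+1}\sum_{t=1}^{n-m+1}g(X_t,\dots,X_{t+m-1}),
\]
where $f:\R^d\to\R$. Let $\widetilde G_n,\widetilde T_n$ be computed from the companion process, and $G^*_{n,p},T^*_{n,p}$ from the bootstrap process of order $p$. Put $\widetilde\theta=E\widetilde G_n$ and $\theta_p^*=E^*G^*_{n,p}$.

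\begin{theorem}\label{main}
Assume \textup{(B1)} and \textup{(B2)}. Let $\mathcal P_n=\{\pu_n,\dots,\po_n\}$ be a deterministic range of orders with $\pu_n\to\infty$, and suppose that one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] condition \textup{(W)} and $\po_n\le n/(\log n)^{60}$;
\item[\textup{(b)}] condition \textup{(C)} and $\po_n\le n^{1-\epsilon}$ for some $\epsilon>0$;
\item[\textup{(c)}] $\po_n=o(n)$ and $\max_{p\in\mathcal P_n}\|\widehat A_p-A_p\|_1=o_P(1)$.
\end{enumerate}
Then $\LL(\sqrt n(\widetilde G_n-\widetilde\theta))$ converges in $d_2$ to a normal law $N(0,\Sigma)$, and
\begin{equation}\label{mallows}
\max_{p\in\mathcal P_n}\Bigl\{|\theta_p^*-\widetilde\theta|+d_2\bigl(\LL^*(\sqrt n(G^*_{n,p}-\theta_p^*)),N(0,\Sigma)\bigr)\Bigr\}=o_P(1).
\end{equation}
If $f$ is continuously differentiable near $\widetilde\theta$ and $\tau^2=\nabla f(\widetilde\theta)'\Sigma\nabla f(\widetilde\theta)>0$, then
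\begin{equation}\label{kolm}
\max_{p\in\mathcal P_n}d_K\Bigl(\LL^*\bigl(\sqrt n(T^*_{n,p}-f(\theta_p^*))\bigr),\LL\bigl(\sqrt n(\widetilde T_n-f(\widetilde\theta))\bigr)\Bigr)=o_P(1).
\end{equation}
\end{theorem}

\begin{remark}
(i) Case (c) with $\pu_n=\po_n$ contains Theorem 3.1 of KPP. Their requirement that the derivatives of $g$ of order $h$ be Lipschitz implies (B2). Their moment condition and their assumptions (A3)--(A5) imply (B1), and \eqref{old} implies (c). We have made explicit two conditions that \eqref{kolm} presupposes: smoothness of $f$ at the companion value $\widetilde\theta$, and a nondegenerate limit. If $\tau^2=0$, both laws in \eqref{kolm} converge weakly to the point mass at zero.

(ii) In all three cases, $\sum|j\gamma(j)|<\infty$ is weakened to $\sum|\gamma(j)|<\infty$, and $2(h+2)$ moments are reduced to $2(h+1)$. No further reduction of the moments is possible: for i.i.d.\ data and $g(x)=x^{h+1}$, a normal limit at rate $\sqrt n$ requires $E|X_0|^{2(h+1)}<\infty$.

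(iii) Because of the maximum in \eqref{kolm}, the conclusion holds for every data-dependent order $\widehat p$ with $\Pr(\widehat p\in\mathcal P_n)\to1$. No other property of the selection rule is needed.

(iv) The criterion of KPP therefore applies throughout $\mathcal P_n$: the bootstrap is valid exactly when $T_n$ and $\widetilde T_n$, centered and scaled, have the same limit law.
\end{remark}

\begin{example}[Sample mean]
Assume (W) with $q=4$ and $f_X>0$. Then $\sqrt n\,\overline X_n\Rightarrow N(0,2\pi f_X(0))$. Indeed, by Lemma~\ref{trunc} we may replace $X_t$ by its truncated version $Z_t$. The variance of $n^{-1/2}\sum_{t\le n}Z_t$ tends to $2\pi f_X(0)$, and its cumulant of order $r\ge3$ is bounded by $n^{1-r/2}\Delta_r(Z)\to0$. The companion process has the same spectral density, and hence the same limit. The bootstrap is thus valid for the mean, uniformly over $\pu_n\le p\le n/(\log n)^{60}$.
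\end{example}

\begin{example}[Sample autocorrelations]
Let $\mathbf X$ be a linear process with summable coefficients, i.i.d.\ innovations with four moments, and $f_X>0$. Take $T_n=\sum_tX_tX_{t+k}/\sum_tX_t^2$, with both sums over $t\le n-k$, so that $h=1$. For both $\mathbf X$ and $\widetilde{\mathbf X}$, the limit is normal with variance given by Bartlett's formula [Brockwell and Davis (1991), Theorem 7.2.1], which involves only the autocorrelations. The validity found by KPP for this statistic therefore extends to the same range of orders.
\end{example}

\subsection{Orders proportional to the sample size}

The upper limit in case (a) cannot be raised to a positive multiple of $n$, even for bounded independent observations. Write $m_k=n^{-1}\sum_{t=1}^nX_t^k$.

\begin{theorem}\label{sharp}
For every $c\in(0,1/2]$ there is a bounded, centered i.i.d.\ sequence with the following property. If $cn\le p(n)<n$ for infinitely many $n$, then \eqref{kolm} with $\mathcal P_n=\{p(n)\}$ fails for at least one of the statistics $m_2$, $m_4$, $m_2^2$, $m_4^2$. Each of these statistics has $\tau^2>0$.
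\end{theorem}

The reason is that the fit reproduces the first $p$ sample autocorrelations exactly. Their squared errors add up to a quantity of order $p/n$, which the bootstrap treats as genuine dependence.

\section{Conclusions}\label{sec4}

The description of the AR-sieve bootstrap by its companion process does not require consistency of the fitted coefficients in $\ell^1$. It suffices to estimate the transfer function uniformly and the innovation law in a Mallows distance. Under (W), both are possible for orders within a logarithmic factor of $n$, and orders proportional to $n$ are in general not admissible.

We have not optimized the exponent $60$, and we do not know whether $p=o(n)$ alone is sufficient under (W). The results concern first-order consistency; they do not suggest that very large orders give the most accurate approximation.

\appendix
\section*{Appendix: Auxiliary results and proofs}
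\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}

We write $\ell=\log n$ and take $n$ large. Constants $C$ may change from line to line. They do not depend on $n$, $p$ or the integers $r,k,M$ below unless stated otherwise. By the $L^1$ bound for the Dirichlet kernel, restricting a sequence to an interval of at most $2n+1$ integers increases $\|\cdot\|_*$ by a factor of at most $C\ell$. Restriction to $\{1,\dots,p\}$ is denoted by $\Pi_p$.

\begin{proof}[Proof of Lemma~\ref{classical}]
Part (i) follows from Baxter (1962) and Wiener's lemma; see Lemmas 2.1 and 2.2 and Corollary 2.1 of KPP with $r=0$. The eigenvalue bound is Proposition 4.5.3 of Brockwell and Davis (1991).

The formula of Gohberg and Semencul (1972) reads
$\Gamma_p^{-1}=\sigma_p^{-2}(L_1L_1'-L_2L_2')$.
Here $\sigma_p^2\ge E\ve_0^2>0$ is the prediction error variance of order $p$, and $L_1,L_2$ are the lower triangular Toeplitz matrices with first columns $(1,-a_1(p),\dots,-a_{p-1}(p))'$ and $(a_p(p),\dots,a_1(p))'$. By (i), each of the four factors is a convolution with a sequence of bounded $\ell^1$ norm, followed by $\Pi_p$. This gives both norm bounds.
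\end{proof}

The next proof uses the Efron--Stein inequality in the role that the Poincar\'e inequality plays for functionals of Gaussian processes; compare Nourdin, Peccati and Reinert (2009).

\begin{proof}[Proof of Lemma~\ref{compare}]
Put $\mathbf c_j=(c_j,\dots,c_{j+m-1})'$ and define $\boldsymbol\alpha_j$ likewise, so that $U_t=\sum_s\mathbf c_{t-s}e_s$. The Marcinkiewicz--Zygmund inequality gives $\|\sum_sv_se_s\|_{L^q}\le C\|v\|_2\|e_0\|_{L^q}$. Hence
\[
\|U_t\|_{L^q}+\|\widetilde U_t\|_{L^q}\le C,\qquad \|U_t-\widetilde U_t\|_{L^q}\le C\delta.
\]
By (B2) and H\"older's inequality, this yields the bound on the means, as well as
\begin{equation}\label{grad}
\|\nabla g(\widetilde U_t)\|_{L^2}\le C,\qquad\|\nabla g(U_t)-\nabla g(\widetilde U_t)\|_{L^2}\le C\delta.
\end{equation}

Let $S$ be the normalized sum in the lemma. Let $S^{(s)}$ be its value when $(e_s,\widetilde e_s)$ is replaced by an independent copy $(e_s^\circ,\widetilde e_s^{\,\circ})$, and let $\mathcal F$ be generated by all the original pairs. The Efron--Stein inequality [Efron and Stein (1981), Steele (1986)] extends to countably many variables by martingale convergence, and gives
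\[
\Var S\le\sum_sE\Var(S^{(s)}\mid\mathcal F).
\]
With $\psi(x,y)=g(x+y)-g(x)-\nabla g(x)'y$, we have
\[
S^{(s)}-S=D_s(e_s^\circ-e_s)-\widetilde D_s(\widetilde e_s^{\,\circ}-\widetilde e_s)+R_s,
\]
where $D_s=N^{-1/2}\sum_{t=1}^N\nabla g(U_t)'\mathbf c_{t-s}$, $\widetilde D_s$ is defined analogously, and
\[
R_s=N^{-1/2}\sum_{t=1}^N\Bigl\{\psi\bigl(U_t,\mathbf c_{t-s}(e_s^\circ-e_s)\bigr)-\psi\bigl(\widetilde U_t,\boldsymbol\alpha_{t-s}(\widetilde e_s^{\,\circ}-\widetilde e_s)\bigr)\Bigr\}.
\]
Since $S$, $D_s$, $\widetilde D_s$, $e_s$ and $\widetilde e_s$ are $\mathcal F$-measurable,
\begin{equation}\label{ES}
\Var S\le C\sum_sE\bigl\{(D_s-\widetilde D_s)^2+\delta^2\widetilde D_s^2+R_s^2\bigr\}.
\end{equation}

As a sequence in $s$, $D_s$ is a sum of $m$ convolutions. The inequality $\|c*v\|_2\le\|c\|_*\|v\|_2$ therefore gives, pathwise,
\[
\sum_s(D_s-\widetilde D_s)^2\le\frac{2m}N\sum_{t=1}^N\Bigl\{\|c\|_*^2|\nabla g(U_t)-\nabla g(\widetilde U_t)|^2+\|c-\alpha\|_*^2|\nabla g(\widetilde U_t)|^2\Bigr\}.
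\]
By \eqref{grad}, the expectation is at most $C\delta^2$. In the same way, $\sum_sE\widetilde D_s^2\le C$.

It remains to treat $R_s$. Write $\psi(x,y)=\int_0^1\{\nabla g(x+vy)-\nabla g(x)\}'y\,dv$. With $W=1+|x|+|y|+|\widetilde x|+|\widetilde y|$, assumption (B2) gives
\[
|\psi(x,y)-\psi(\widetilde x,\widetilde y)|\le CW^{h-1}(|y|+|\widetilde y|)\min\bigl\{|y|+|\widetilde y|,\ |x-\widetilde x|+|y-\widetilde y|\bigr\}.
\]
Let $w_{t-s}$ be the $L^2$ norm of the expression in braces in $R_s$, and put $\zeta_j=|\mathbf c_j|+|\boldsymbol\alpha_j|$. H\"older's inequality, with $(h+1)/q=1/2$, yields
\[
w_j\le C\zeta_j\min(\zeta_j,\delta)\le C\bigl(\delta|\boldsymbol\alpha_j|+|\mathbf c_j-\boldsymbol\alpha_j|^2\bigr).
\]
The second step uses $\zeta_j\le2|\boldsymbol\alpha_j|+|\mathbf c_j-\boldsymbol\alpha_j|$ and $|\mathbf c_j-\boldsymbol\alpha_j|\le\delta$. Since $\|c-\alpha\|_2\le\delta$, we get $\|w\|_1\le C\delta$. Thus
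\[
\sum_sER_s^2\le N^{-1}\sum_s\Bigl(\sum_{t=1}^Nw_{t-s}\Bigr)^2\le\|w\|_1^2\le C\delta^2,
\]
and \eqref{ES} completes the proof.
\end{proof}

Two auxiliary lemmas precede the proof of Lemma~\ref{fit}. The first uses the standard device of splitting a cumulant at the largest gap between its time indices; see Doukhan and Louhichi (1999) and Doukhan and Neumann (2007).

\begin{lemma}\label{trunc}
Assume \textup{(W)}. Put $B=n^{1/q}$, $\chi_B(y)=\max(-B,\min(y,B))$, $Y_t'=\chi_B(Y_t)-E\chi_B(Y_t)$ and $Z=b*Y'$. Let $\gamma_Z$ be the autocovariance function of $Z$. Then
\begin{gather}
\sum_{t=1}^nE|X_t-Z_t|=o(n^{1/q}),\qquad\|\gamma_Z-\gamma\|_1\le Cn^{-1/8},\label{tr1}\\
\Delta_r(Z)\le(Cr^3\ell)^rB^{(r-q)_+}\qquad\text{for all }r\ge2.\label{tr2}
\end{gather}
\end{lemma}

\begin{proof}
The sum in \eqref{tr1} is at most $2n\|b\|_1E[|Y_0|1\{|Y_0|>B\}]=o(nB^{1-q})=o(n^{1/q})$.

Since $q\ge4$, truncation at a level $H\ge1$ changes $Y_0$ and $\chi_B(Y_0)$ by at most $C/H$ in $L^2$. By \eqref{weak}, both $|\gamma_Y(j)|$ and $|\gamma_{Y'}(j)|$ are therefore at most $C(H^2\rho^{|j|}+H^{-1})$. The choice $H=\rho^{-|j|/3}$ gives the bound $C\rho^{|j|/3}$; in particular, $\gamma$ is summable. Also $\|Y_0-Y_0'\|_{L^2}\le CB^{1-q/2}\le Cn^{-1/4}$. Consequently,
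\[
\|\gamma_Z-\gamma\|_1\le\|b\|_1^2\|\gamma_{Y'}-\gamma_Y\|_1\le C\sum_j\min(n^{-1/4},\rho^{|j|/3})\le Cn^{-1/8}.
\]

A cumulant of order $r$ is a linear combination of products of moments, and the absolute values of the coefficients sum to at most $r^r$. By H\"older's inequality,
\[
|\cum(Y'_{t_1},\dots,Y'_{t_r})|\le r^rE|Y_0'|^r\le(Cr)^rB^{(r-q)_+}.
\]
Let $s$ be the largest gap between the ordered times. The cumulant would vanish if the variables on the two sides of this gap were independent. Applying \eqref{weak} to $Y'/(2B)$ in each of the at most $r$ moments of a product gives the second bound $r^{r+1}(2BC_0)^r\rho^s$. As $B^r\le nB^{(r-q)_+}$, the two bounds combine to
\[
(Cr)^rB^{(r-q)_+}\min(1,n\rho^s)\le e\,(Cr)^rB^{(r-q)_+}\rho^{s/\ell}.
\]
At most $r!(s+1)^{r-1}$ tuples with $t_1=0$ have largest gap $s$, and
\[
\sum_{s\ge0}(s+1)^{r-1}\rho^{s/\ell}\le(r-1)!\,(1-\rho^{1/\ell})^{-r}\le(Cr\ell)^r.
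\]
This proves \eqref{tr2} for $Y'$. Finally, $\Delta_r(Z)\le\|b\|_1^r\Delta_r(Y')$.
\end{proof}

\begin{lemma}\label{count}
Let $Z$ be strictly stationary and centered, with moments of all orders. Put $D=2\po+1$ and $\eta=(D/n)^{1/2}$. Suppose that $B\ge1$, $B^q\le n$, $B^2\le D\le n$ and
\[
\Delta_r(Z)\le L^rB^{(r-q)_+}\qquad(2\le r\le\nu).
\]
For $|j|\le\po$ define
\begin{equation}\label{udef}
u_j=\frac1n\sum_{1\le x,y\le n,\ y-x=j}(Z_xZ_y-EZ_xZ_y).
\end{equation}

\textup{(i)} If $\nu=4M$, then $E\bigl(\sum_{|j|\le\po}u_je^{\ii j\lambda}\bigr)^{2M}\le(\nu L)^\nu\eta^{2M}$ for all $\lambda$.

\textup{(ii)} Let $\nu=qM(2k+1)$, and let
\[
R_t=\sum_i\sum_{|j_1|,\dots,|j_k|\le\po}w(i,\mathbf j)\,Z_{t-i}\,u_{j_1}\cdots u_{j_k},
\]
where the weights are real and deterministic, and $\sum_i|w(i,\mathbf j)|\le1$ for every $\mathbf j=(j_1,\dots,j_k)$. Then
\[
E\Bigl(\frac1n\sum_{t=1}^nR_t^q\Bigr)^M\le(\nu L)^\nu\eta^{qMk}.
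\]
\end{lemma}

\begin{proof}
We prove (ii) first. Expanding the power gives $n^{-M}$ times a sum over $t_1,\dots,t_M\in\{1,\dots,n\}$, with $q$ copies of $R_{t_\mu}$ for each $\mu$. Call each occurrence of $Z$ a \emph{leg}. Every copy of $R$ has one \emph{single} leg $Z_{t-i}$ and $k$ \emph{pairs} of legs from \eqref{udef}. Each pair carries a factor $1/n$ and has a lag of modulus at most $\po$. There are $\nu$ legs and $qMk$ pairs in total.

By the moment--cumulant formula, the expectation of each term is a sum, over partitions of the legs, of products of cumulants. Because of the centering, partitions in which some block has only one element, or equals one of the pairs, do not occur. There are at most $\nu^\nu$ partitions. It thus suffices to bound the total absolute contribution of a fixed partition by $L^\nu\eta^{qMk}$.

Form the multigraph whose vertices are the blocks and whose edges are the pairs. Call a connected component \emph{open} if it contains a single leg, and \emph{closed} otherwise. Choose a root leg in each component. The times of the legs of a component are specified by the time of its root and by its \emph{shape}, that is, the times relative to the root. All cumulants and all lags depend only on the shapes.

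\emph{Summation over root times and $t_1,\dots,t_M$.} Fix all shapes. The root of a closed component has at most $n$ positions. For the remaining variables, form a second, bipartite multigraph. Its vertices are the indices $1,\dots,M$ and the open components, and each single leg from a copy of $R_{t_\mu}$ joins $\mu$ to the component containing that leg.

With the shapes fixed, the weight $|w(i,\mathbf j)|$ of this copy is a function of the difference between $t_\mu$ and the root time of that component. This function has sum at most one, and so is also bounded by one. Let $H$ be the number of connected components of the bipartite graph. In each of them, keep only the weights on a spanning tree rooted at some $\mu$, and sum from the leaves inward. The result is at most $n^H$.

\emph{Summation over shapes.} Consider a component of the first graph with $v$ blocks, $e$ pairs and $s$ single legs. Its shape is determined by the time differences within the blocks and by the lags on a spanning tree. The sum over shapes of the absolute product of its cumulants is therefore at most
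\[
D^{v-1}L^{2e+s}B^{\omega},\qquad\omega=\sum_{\text{blocks }\beta}(|\beta|-q)_+.
\]
Every block has at least two legs. If some block has more than $q$ legs, then bounding the terms of the other blocks by $|\beta|-2$ gives
\begin{equation}\label{excess}
\omega\le2e+s-q-2(v-1).
\end{equation}
Otherwise $\omega=0$.

For a closed component we have $v\le e$. Also $e\ge2$, since no block equals a pair. By \eqref{excess}, $\omega\le2(e-v)$. Including its root and its factors $1/n$, and leaving aside the power of $L$, it contributes at most
\[
n^{1-e}D^{v-1}B^{2(e-v)}\le(D/n)^{e-1}\le\eta^e.
\]
For an open component, connectedness gives $e\ge v-1$. By \eqref{excess}, $\omega\le2(e-v+1)+(s-q)_+$. It contributes at most
\[
n^{-e}D^{v-1}B^\omega\le(D/n)^eB^{(s-q)_+}\le\eta^eB^{(s-q)_+}.
\]

A component of the bipartite graph that contains $a$ of the indices $1,\dots,M$ has $qa$ single legs. The numbers $(s-q)_+$ belonging to it thus sum to at most $q(a-1)$. The remaining powers of $B$ and $n$ therefore multiply to at most
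\[
n^{-M}n^HB^{q(M-H)}\le1.
\]
This proves (ii). In (i) the sum is real, there are $2M$ pairs, all weights have modulus one and all components are closed. The same count applies.
\end{proof}

Step 2 of the next proof adapts the perturbation argument with Lebesgue constants that is classical for orthogonal polynomials [Szeg\H o (1975), Chapter XII]. Bounding sample Toeplitz matrices through their symbols is as in Xiao and Wu (2012).

\begin{proof}[Proof of Lemma~\ref{fit}]
Assume first (W). Take $Z$ and $B$ from Lemma~\ref{trunc}, and let $M=K=\lceil\ell\rceil$. Lemma~\ref{count} applies with $L=C\nu^3\ell$ and $\eta\le2\ell^{-30}$.

Let $x$ and $z$ be the sequences $X$ and $Z$ set to zero outside $\{1,\dots,n\}$, and put $\xi=x-z$. By \eqref{tr1}, $\|\xi\|_1=o_P(n^{1/q})$. In this proof, all covariance sequences, including $\gamma$ and $\widehat\gamma$, are set to zero at lags $|j|>\po$. With $x^-_t=x_{-t}$, define for $|j|\le\po$
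\[
\gamma^0(j)=n^{-1}(x*x^-)_j,\qquad\check\gamma(j)=n^{-1}(z*z^-)_j,\qquad\bar\gamma(j)=(1-|j|/n)\gamma_Z(j).
\]
Then $\check\gamma=\bar\gamma+u$, and by \eqref{tr1},
\begin{equation}\label{bias}
\|\bar\gamma-\gamma\|_1\le C(\po/n+n^{-1/8})\le C\ell^{-60}.
\end{equation}

\emph{Step 1: the covariances.} The bound in Lemma~\ref{count}(i) is at most $(C\ell^{10}\eta)^{2M}\le(C\ell^{-20})^{2M}$. By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $\po$ is at most twice its maximum modulus over $8\po$ equally spaced points. Hence
\begin{equation}\label{usmall}
\Pr(\|u\|_*>\ell^{-19})\le8n(C/\ell)^{2M}\to0.
\end{equation}

Write $(\po+1)\sum_tz_te^{\ii t\lambda}$ as the sum of $n+\po$ moving sums of length $\po+1$. The Cauchy--Schwarz inequality, as in van der Corput's lemma, gives
\[
\|z\|_*^2\le\frac{n(n+\po)}{\po+1}\|\check\gamma\|_*=O_P(n\ell^{60}).
\]
Now $\gamma^0-\check\gamma$ is a restriction of $n^{-1}(\xi*x^-+z*\xi^-)$, so
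\begin{align*}
\|\gamma^0-\check\gamma\|_2&\le n^{-1}\|\xi\|_1(\|x\|_2+\|z\|_2)=o_P(n^{1/q-1/2}),\\
\|\gamma^0-\check\gamma\|_*&\le C\ell n^{-1}\|\xi\|_1(2\|z\|_*+\|\xi\|_1)=O_P(\ell^{31}n^{-1/4}).
\end{align*}
Next, $\widehat\gamma(j)-\gamma^0(j)$ equals $\overline X_n=O_P(n^{-1/2})$ times
\[
(1-|j|/n)\overline X_n-\frac1n\sum_{t=1}^{n-|j|}(X_t+X_{t+|j|}),
\]
a variable with second moment at most $C/n$. Thus
\begin{equation}\label{center}
\|\widehat\gamma-\gamma^0\|_2=O_P(\po^{1/2}/n),\qquad\|\widehat\gamma-\gamma^0\|_1=O_P(\po/n).
\end{equation}
Altogether,
\begin{equation}\label{cov}
\|\widehat\gamma-\gamma\|_*+\|\check\gamma-\gamma\|_*=O_P(\ell^{-19}),\qquad\|\widehat\gamma-\check\gamma\|_2=o_P(n^{1/q-1/2}).
\end{equation}

\emph{Step 2: the filters.} All estimates from here on are uniform in $p\le\po$. For a symmetric sequence $c$, let $\Gamma_p(c)=(c_{i-j})_{i,j=1}^p$. Its spectral norm is at most $\|c\|_*$. So, with probability tending to one, the matrices $\Gamma_p(\widehat\gamma)$, $\Gamma_p(\check\gamma)$ and $\Gamma_p(\bar\gamma)$ have all their eigenvalues in a fixed compact subset of $(0,\infty)$. We work on this event.

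The Yule--Walker filter $A^c$ of $c$ is the sequence supported on $\{0,\dots,p\}$ with $A^c_0=1$ and $\Pi_p(c*A^c)=0$. Subtracting these equations for two sequences $c$ and $c'$ gives
\begin{equation}\label{resolvent}
A^c-A^{c'}=-\Gamma_p(c')^{-1}\Pi_p\bigl((c-c')*A^c\bigr).
\end{equation}
Write $\check A_p$ and $\bar A_p$ for the filters of $\check\gamma$ and $\bar\gamma$.

For $(c,c')=(\widehat\gamma,\gamma)$, Lemma~\ref{classical}(ii) gives
\[
\|\widehat A_p-A_p\|_*\le C\ell^3\|\widehat\gamma-\gamma\|_*\bigl(\|A_p\|_1+\|\widehat A_p-A_p\|_*\bigr).
\]
By \eqref{cov}, this proves \eqref{fit1}. In particular, $\|\widehat A_p\|_*=O_P(1)$.

For $(c,c')=(\bar\gamma,\gamma)$, the same argument in $\ell^1$, based on \eqref{bias}, gives the first of the bounds
\begin{equation}\label{bar}
\|\bar A_p-A_p\|_1=o(1),\qquad\|\Gamma_p(\bar\gamma)^{-1}v\|_1\le C\|v\|_1.
\end{equation}
The second follows from \eqref{bias} and Lemma~\ref{classical}(ii) by a Neumann series.

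For $(c,c')=(\widehat\gamma,\check\gamma)$, we obtain
\begin{equation}\label{hatcheck}
\|\widehat A_p-\check A_p\|_2\le C\|\widehat\gamma-\check\gamma\|_2\|\widehat A_p\|_*=o_P(n^{1/q-1/2}).
\end{equation}

\emph{Step 3: the expansion.} Put $\mathcal U_pv=-\Gamma_p(\bar\gamma)^{-1}\Pi_p(u*v)$. By \eqref{resolvent}, $\check A_p=\bar A_p+\mathcal U_p\check A_p$, and hence
\[
\check A_p-\bar A_p=\sum_{k=1}^K\mathcal U_p^k\bar A_p+\mathcal U_p^{K+1}\check A_p.
\]
By \eqref{usmall}, the norm of $\mathcal U_p$ on $\ell^2$ is at most $C\ell^{-19}$ with probability tending to one. Therefore $\|\mathcal U_p^{K+1}\check A_p\|_2=O_P(n^{-1})$. Now decompose
\begin{align}\label{decomp}
(\widehat A_p-A_p)*x={}&(\bar A_p-A_p)*x+(\widehat A_p-\bar A_p)*\xi\\
&+(\widehat A_p-\check A_p+\mathcal U_p^{K+1}\check A_p)*z+\sum_{k=1}^K(\mathcal U_p^k\bar A_p)*z.\notag
\end{align}
To prove \eqref{fit2}, we show that each term has $\ell^q$ norm $o_P(n^{1/q})$ on $\{p+1,\dots,n\}$.

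For the first term, use \eqref{bar} and $\|x\|_q=O_P(n^{1/q})$. The second has norm at most $\|\widehat A_p-\bar A_p\|_2\|\xi\|_1=o_P(n^{1/q})$. For the third, use \eqref{hatcheck} and the fact that, for $v\in\R^p$,
\[
\|v*z\|_q^2\le\|v*z\|_2^2=n\,v'\Gamma_p(\check\gamma)v\le Cn\|v\|_2^2.
\]

\emph{Step 4: the polynomial terms.} For $p<t\le n$, the $k$th summand in the last term of \eqref{decomp} equals $R_t^{k,p}=((\mathcal U_p^k\bar A_p)*Z)_t$. Let $\mathcal S$ be the shift, so that $u*v=\sum_ju_j\mathcal S^jv$. Then $R_t^{k,p}$ has the form in Lemma~\ref{count}(ii), with the deterministic weights
\[
w(\cdot,\mathbf j)=(-1)^k\,\Gamma_p(\bar\gamma)^{-1}\Pi_p\mathcal S^{j_1}\cdots\Gamma_p(\bar\gamma)^{-1}\Pi_p\mathcal S^{j_k}\bar A_p.
\]
By \eqref{bar}, $\|w(\cdot,\mathbf j)\|_1\le C^{k+1}$. For $1\le k\le K$, the number $\nu=qM(2k+1)$ satisfies both $\nu\le3qMk$ and $\nu\le C\ell^2$, so that $\nu L\le C\ell^9$. After rescaling the weights, the lemma gives
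\[
E\Bigl(\frac1n\sum_{t=1}^n(R_t^{k,p})^q\Bigr)^M\le(C\ell^{27}\eta)^{qMk}\le(C\ell^{-3})^{qMk}.
\]
Since $q$ is even, Markov's inequality and a union bound yield
\[
\Pr\Bigl(\frac1n\sum_{t=1}^n|R_t^{k,p}|^q>\ell^{-qk}\text{ for some }k\le K,\ p\le\po\Bigr)\le nK(C\ell^{-2})^{M}\to0.
\]
Outside this event, the last term of \eqref{decomp} has norm at most $n^{1/q}\sum_{k\ge1}\ell^{-k}=o(n^{1/q})$. This proves \eqref{fit2} under (W).

Under (C), take $Z=X$, $B=1$ and the fixed integers $M=K=\lceil4/\epsilon\rceil$. Then $\xi=0$ and $\eta\le2n^{-\epsilon/2}$, and $(\nu L)^\nu$ is bounded by a constant, which now depends on $\epsilon$. The bound \eqref{bias} becomes $O(n^{-\epsilon})$, and \eqref{usmall} becomes
\[
\Pr(\|u\|_*>\eta^{1/2})\le Cn\eta^M\to0.
\]
With \eqref{center}, this gives \eqref{cov}, so Step 2 is unchanged. The remainder in Step 3 is $O_P(\eta^{(K+1)/2})=O_P(n^{-1})$. In Step 4, the probability that $n^{-1}\sum_t|R_t^{k,p}|^q>\eta$ for some $k\le K$ and $p\le\po$ is at most $Cn\eta^{(q-1)M}\to0$. As $K$ is fixed, \eqref{fit2} follows.
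\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Statements \eqref{fit1} and \eqref{fit2} hold with the maxima taken over $\mathcal P_n$. In cases (a) and (b) this is Lemma~\ref{fit}. In case (c) it follows from $\|\cdot\|_*\le\|\cdot\|_1$ and Young's inequality. All the following estimates are uniform in $p\in\mathcal P_n$.

Let $\widehat\alpha_p$ be the convolution inverse of $\widehat A_p$, so that $\mathbf X^*=\widehat\alpha_p*e^*$. By \eqref{fit1} and Lemma~\ref{classical}(i), $\|\widehat A_p-A\|_*=o_P(1)$. The transfer function of $A$ is bounded away from zero, and hence
\begin{equation}\label{filterconv}
\|\widehat\alpha_p-\alpha\|_*=o_P(1).
\end{equation}

For $p<t\le n$,
\[
|(A_p*X)_t-\ve_t|\le\Bigl|\sum_{j\le p}(a_j(p)-a_j)X_{t-j}\Bigr|+\sum_{j>\pu_n}|a_j||X_{t-j}|.
\]
The first term has $\ell^q$ norm at most $\|A_p-A\|_1(\sum_{t=1}^n|X_t|^q)^{1/q}=o_P(n^{1/q})$. The second does not depend on $p$ and tends to zero in $L^q$. Together with \eqref{fit2}, this gives
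\[
\frac1{n-p}\sum_{t=p+1}^n|(\widehat A_p*X)_t-\ve_t|^q=o_P(1).
\]
Convergence in $d_q$ is equivalent to weak convergence together with convergence of the $q$th absolute moments. Since $\po_n=o(n)$ and $n^{-1}\sum_{t\le\po_n}|\ve_t|^q=o_P(1)$, assumption (B1) implies that the empirical law of $\ve_{p+1},\dots,\ve_n$ tends to $F$ in $d_q$. So does the empirical law of the residuals. Their mean therefore tends to zero, and
\begin{equation}\label{lawconv}
d_q(\widehat F_p,F)=o_P(1).
\end{equation}

Given the data, let $(e_s^*,\widetilde\ve_s)$ be i.i.d.\ copies of a $d_q$-optimal coupling of $\widehat F_p$ and $F$. Apply Lemma~\ref{compare} to each coordinate of $g$, with $c=\widehat\alpha_p$ and $N=n-m+1$. By \eqref{filterconv} and \eqref{lawconv},
\[
|\theta_p^*-\widetilde\theta|+d_2\bigl(\LL^*(\sqrt n(G^*_{n,p}-\theta_p^*)),\LL(\sqrt n(\widetilde G_n-\widetilde\theta))\bigr)=o_P(1).
\]

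Next apply Lemma~\ref{compare} with $e=\widetilde e=\widetilde\ve$ and with $c$ equal to $\alpha$ truncated at lag $J$. This approximates $\sqrt n(\widetilde G_n-\widetilde\theta)$ in $L^2$ by a normalized sum of centered, stationary, $(J+m)$-dependent vectors. The error is at most $C\sum_{j>J}|\alpha_j|$, uniformly in $n$. For each $J$, the approximating sum converges in $d_2$ to a centered normal law. These normal laws form a Cauchy sequence as $J\to\infty$, and their limit $N(0,\Sigma)$ is the $d_2$ limit of $\LL(\sqrt n(\widetilde G_n-\widetilde\theta))$. This proves the first assertion and \eqref{mallows}.

Finally, every subsequence has a further subsequence along which \eqref{mallows} holds almost surely. Along it, for any choice of orders in $\mathcal P_n$, the delta method shows that both laws in \eqref{kolm} converge weakly to $N(0,\tau^2)$. Choosing the orders that attain the maximum and applying P\'olya's theorem gives \eqref{kolm}.
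\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $X_t$ be i.i.d.\ and symmetric, with $X_t^2=1\pm\sqrt v$ each having probability $1/2$. The number $v\in(0,1)$ will be chosen at the end. The companion process has the same law as $\mathbf X$, and all four statistics have $\tau^2>0$. Restrict attention to those $n$ with $cn\le p(n)<n$, and suppose that \eqref{kolm} holds for all four statistics.

For $k=2,4$, put $\theta_k^*=E^*X_0^{*k}\ge0$ and $W_k=\sqrt n(m_k^*-\theta_k^*)$. Then
\[
\sqrt n(m_k^{*2}-\theta_k^{*2})=2\theta_k^*W_k+n^{-1/2}W_k^2.
\]
The nondegenerate normal limits prescribed for $W_k$ and for the left-hand side force $\theta_k^*\to EX_0^k$ in probability. That is, $\theta_2^*\to1$ and $\theta_4^*\to1+v$.

Write $\mathbf X^*=\widehat\alpha*e^*$, $\sigma^2=E^*e_0^{*2}$ and $\kappa=E^*e_0^{*4}-3\sigma^4$. Then
\[
\sigma^2\|\widehat\alpha\|_2^2=\theta_2^*,\qquad\kappa\|\widehat\alpha\|_4^4=\theta_4^*-3\theta_2^{*2}\to v-2<0.
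\]
We may therefore work on the event $\kappa<0$. With $Q_{rs}=n^{-1/2}\sum_{t=1}^n\widehat\alpha_{t-r}\widehat\alpha_{t-s}$, decompose $W_2=V_1+V_2$, where
\[
V_1=\sum_sQ_{ss}(e_s^{*2}-\sigma^2),\qquad V_2=\sum_{r\ne s}Q_{rs}e_r^*e_s^*.
\]
Since $\sum_sQ_{ss}^2\le\|\widehat\alpha\|_2^4$ and $\kappa\|\widehat\alpha\|_2^4\le\kappa\|\widehat\alpha\|_4^4$,
\begin{equation}\label{diag}
E^*V_1^2\le(\kappa+2\sigma^4)\|\widehat\alpha\|_2^4\le\theta_4^*-\theta_2^{*2}=v+o_P(1).
\end{equation}

By the Yule--Walker equations, the autocovariances of $\mathbf X^*$ satisfy $\gamma^*(j)=\theta_2^*\widehat\gamma(j)/\widehat\gamma(0)$ for $|j|\le p$. Since $c\le1/2$,
\[
E^*V_2^2=2\sigma^4\sum_{r\ne s}Q_{rs}^2\ge2\sum_{|j|<n}\Bigl(1-\frac{|j|}n\Bigr)\gamma^*(j)^2-2\gamma^*(0)^2\ge\frac{2\theta_2^{*2}}{\widehat\gamma(0)^2}\sum_{1\le j\le cn}\widehat\gamma(j)^2.
\]
Put $S=\sum_{1\le j\le cn}(n^{-1}\sum_{t=1}^{n-j}X_tX_{t+j})^2$. Then $ES\ge\lfloor cn\rfloor/(2n)$, and Burkholder's inequality gives $\|S\|_{L^2}\le Cc$. By the Paley--Zygmund inequality, $\liminf\Pr(S\ge c/5)>0$. The centering bound \eqref{center} holds for any $\po<n$, and it gives $E^*V_2^2\ge2S-o_P(1)$. Hence $E^*V_2^2\ge c/4$ on events whose probability stays bounded away from zero.

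Because $E^*e_0^{*4}\le3\sigma^4$, two applications of Burkholder's inequality give $E^*V_2^4\le C(E^*V_2^2)^2$ with an absolute constant. On the above events, the Paley--Zygmund inequality therefore gives $\Pr^*(|V_2|\ge\sqrt c/4)\ge c_1$, where $c_1>0$ is absolute. By \eqref{diag} and Chebyshev's inequality,
\[
{\Pr}^*(|W_2|\ge\sqrt c/8)\ge c_1-64v/c-o_P(1).
\]
On the other hand, the assumed limit $N(0,v)$ of $W_2$ bounds this probability by $64v/c+o_P(1)$. Choosing $v<cc_1/128$ gives a contradiction.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item Baxter, G. (1962). An asymptotic result for the finite predictor. \emph{Math. Scand.} \textbf{10} 137--144.
\item Berk, K. N. (1974). Consistent autoregressive spectral estimates. \emph{Ann. Statist.} \textbf{2} 489--502.
\item Bi, D., Shang, H. L., Yang, Y. and Zhu, H. (2021). AR-sieve bootstrap for high-dimensional time series. arXiv:2112.00414.
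\item Bickel, P. J. and B\"uhlmann, P. (1999). A new mixing notion and functional central limit theorems for a sieve bootstrap in time series. \emph{Bernoulli} \textbf{5} 413--446.
\item Brillinger, D. R. (1981). \emph{Time Series: Data Analysis and Theory}. Holden-Day, San Francisco.
\item Brockwell, P. J. and Davis, R. A. (1991). \emph{Time Series: Theory and Methods}, 2nd ed. Springer, New York.
\item B\"uhlmann, P. (1997). Sieve bootstrap for time series. \emph{Bernoulli} \textbf{3} 123--148.
\item Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Process. Appl.} \textbf{84} 313--342.
\item Doukhan, P. and Neumann, M. H. (2007). Probability and moment inequalities for sums of weakly dependent random variables, with applications. \emph{Stochastic Process. Appl.} \textbf{117} 878--903.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9} 586--596.
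\item Fragkeskou, M. and Paparoditis, E. (2018). Extending the range of validity of the autoregressive (sieve) bootstrap. \emph{J. Time Series Anal.} \textbf{39} 356--379.
\item Gohberg, I. and Semencul, A. (1972). On the inversion of finite Toeplitz matrices and their continuous analogs. \emph{Mat. Issled.} \textbf{7} 201--223.
\item Hannan, E. J. and Kavalieris, L. (1986). Regression, autoregression models. \emph{J. Time Series Anal.} \textbf{7} 27--49.
\item Kreiss, J.-P. (1992). Bootstrap procedures for AR($\infty$)-processes. In \emph{Bootstrapping and Related Techniques} 107--113. Springer, Berlin.
\item Kreiss, J.-P., Paparoditis, E. and Politis, D. N. (2011). On the range of validity of the autoregressive sieve bootstrap. \emph{Ann. Statist.} \textbf{39} 2103--2130.
\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.} \textbf{17} 1217--1241.
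\item Meyer, M., Jentsch, C. and Kreiss, J.-P. (2017). Baxter's inequality and sieve bootstrap for random fields. \emph{Bernoulli} \textbf{23} 2988--3020.
\item Meyer, M. and Kreiss, J.-P. (2015). On the vector autoregressive sieve bootstrap. \emph{J. Time Series Anal.} \textbf{36} 377--397.
\item Nourdin, I., Peccati, G. and Reinert, G. (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} \textbf{257} 593--609.
\item Paparoditis, E. (2018). Sieve bootstrap for functional time series. \emph{Ann. Statist.} \textbf{46} 3510--3538.
\item Shao, X. and Wu, W. B. (2007). Asymptotic spectral theory for nonlinear time series. \emph{Ann. Statist.} \textbf{35} 1773--1801.
\item Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} \textbf{14} 753--758.
\item Szeg\H o, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence.
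\item Wang, J. and Politis, D. N. (2021). Consistent autoregressive spectral estimates: Nonlinear time series and large autocovariance matrices. \emph{J. Time Series Anal.} \textbf{42} 580--596.
\item Xiao, H. and Wu, W. B. (2012). Covariance matrix estimation for stationary time series. \emph{Ann. Statist.} \textbf{40} 466--493.
\end{list}

\end{document}
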